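\documentclass[11pt,reqno]{article}
\usepackage{fullpage,enumerate,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\ex}{\mathsf e}
\newcommand{\tl}{\mathsf t}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\Bas}{Basin}
\DeclareMathOperator{\Var}{Var}
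\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Tr}{Tr}

\title{The minimum spanning arborescence is local}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the oriented edges of a graph i.i.d.\ weights with an arbitrary continuous law. We prove that the minimum spanning arborescence converges locally along every Benjamini--Schramm convergent sequence whose limit is nonamenable, or has at least quadratic growth after percolation. The limit depends neither on the sequence nor on the boundary. This covers tori in all dimensions $d\ge2$, bounded degree expanders and sparse Erd\H os--R\'enyi graphs, as asked by Bagchi and Ray, and proves their conjecture on expanders. We also show that the wired limit exists almost surely on $\Z^d$, $d\ge2$, for every law with a lower semicontinuous density. On nonamenable unimodular graphs it exists for every continuous law, and all its components are one-ended.
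\end{abstract}

\tableofcontents

\section{Introduction}

The minimum spanning tree of a graph with i.i.d.\ weights is a local object: when a sequence of graphs converges locally, so do their minimum spanning trees \cite{AS04}. The proof uses a percolation criterion for the presence of an edge. No such criterion is known for the oriented analogue, the minimum spanning arborescence (\textbf{MSA}). Its law depends on the distribution of the weights, and moving the boundary can change it at distant vertices.

Ray and Sen \cite{RS24} began the study of infinite volume limits of the MSA. For exponential weights they constructed the wired limit on a class of transient trees. They also constructed and described it on nonamenable unimodular graphs, assuming that a certain loop contracting walk is transient. Bagchi and Ray \cite{BR26} identified the local limit on the complete graph, again for exponential weights; see \cite{BFK26} for the total weight in that setting. In \cite[Question 6.2]{BR26} they ask for local limits, with general continuous weights, on Erd\H os--R\'enyi graphs, tori, expanders and wired trees. In \cite[Conjecture 6.3]{BR26} they conjecture that expanders converging to a regular tree have the same limit as the wired tree. In this article we prove a general locality theorem. It settles this conjecture, and all parts of the question that concern sparse graphs.

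We first fix the terminology. Graphs $G=(V,E)$ are simple, connected and locally finite. Each edge is present in both orientations, and from now on an \textbf{edge} $e$ is an oriented edge, with tail $e_-$ and head $e_+$. The weights $w(e)$ are i.i.d.\ with law $\mu$, where $\mu$ is any atomless probability measure on $(0,\infty)$.

\begin{defn}
Let $D\subsetneq V$ be finite. A \textbf{spanning arborescence} of $D$, with \textbf{boundary} $V\sm D$, is a choice of one outgoing edge at each vertex of $D$ that contains no oriented cycle. We write $M_D$ for the one of least total weight, $W_D$ for its weight, and $M_D(x)$ for its edge at $x$.
\end{defn}

When $G$ is infinite, we say that the \textbf{wired MSA exists} if, for each $x$, the edge $M_D(x)$ is the same for all finite $D$ containing some finite set $D_0(x)$.

Local limits of finite graphs are unimodular random rooted graphs $(G,o)$; see Section~\ref{sec:local}. We say that an infinite graph has \textbf{quadratic growth} if its balls satisfy $\liminf_r|\Ball(x,r)|/r^2>0$, so faster growth is allowed. We assume one of the following two conditions.
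\begin{description}
\item[(N)] $(G,o)$ is nonamenable, in the sense of Section~\ref{sec:local}.
\item[(Q)] Almost surely, for some $p<1$, Bernoulli$(p)$ bond percolation on $G$ has a component with quadratic growth in its own graph metric.
\end{description}
Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $G_n=(V_n,E_n)$ be finite, possibly random, graphs, and let $o_n$ be a uniform vertex of $G_n$. Suppose that $(G_n,o_n)$ converges locally to an infinite graph $(G,o)$ satisfying \textup{(N)} or \textup{(Q)}. Let $\partial_n\subset V_n$ be nonempty sets, chosen independently of the weights, with $|\partial_n|/|V_n|\to0$ in probability. Then, for every atomless $\mu$, the MSA of $G_n$ with boundary $\partial_n$, seen from $o_n$, converges weakly in the local topology, jointly with the weights. The limit depends only on $\mu$ and on the law of $(G,o)$.
\end{thm}

Some hypothesis on $G$ is necessary. Take a long path and attach $0,1,2,0,1,2,\dots$ leaves to its consecutive vertices. Placing the boundary at the left end or at the right end gives two different limits.

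The next theorem identifies the limit as a function of the weights. Its hypothesis on $\mu$ holds for every piecewise continuous density, in particular for uniform weights.

\begin{thm}\label{thm:wired}
Let $(G,o)$ be an infinite unimodular random graph. Assume either \textup{(N)}, or \textup{(Q)} and that $\mu$ has a lower semicontinuous density. Then the wired MSA exists almost surely, and it is the limit in Theorem~\ref{thm:main}.
\end{thm}

Our third theorem removes the transience assumption from \cite[Theorem 1.3]{RS24} and extends that result to all continuous laws.

\begin{thm}\label{thm:ends}
Assume \textup{(N)}. For every atomless $\mu$, almost surely, the wired MSA has infinitely many components and each of them has one end. Moreover, each vertex takes part in only finitely many contractions of the Chu--Liu--Edmonds--Bock algorithm.
\end{thm}

\begin{corollary}\label{cor:examples}
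For every atomless $\mu$, the MSA has a local limit on:
\begin{enumerate}[a.]
\item the largest component of $G(n,\lambda/n)$, for $\lambda>1$;
\item the tori $(\Z/n\Z)^d$ for $d\ge2$, and more generally any sequence converging to a transitive graph of superlinear growth;
\item any locally convergent sequence of bounded degree expanders.
\end{enumerate}
If the expanders converge to the $d$-regular tree, then the limit is the wired MSA of that tree.
\end{corollary}

\subsection{A heuristic behind Theorem \ref{thm:main}}

The Chu--Liu--Edmonds--Bock (CLEB) algorithm contracts a nested family of finite sets, which we call clusters. The MSA leaves each cluster exactly once, and inside the cluster it is determined by the vertex from which it leaves. Moving that vertex changes the MSA along a path in an auxiliary tree. A distant boundary therefore acts by choosing an end of this tree, and mass transport shows that there are at most two ends.

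Suppose that there are two. Then there are two optimal arborescences, and they differ at a positive fraction of the vertices. In a region of diameter $r$, one can pass from one to the other by moving a root across the region, at a cost $O(r)$. On the other hand, the randomness of the weights should favour one of them by about the square root of the volume. With quadratic growth, this square root is at least of order $r$ and comes with an unbounded Gaussian factor, so the two arborescences should not coexist.

This is the argument of Imry and Ma \cite{IM75}, made rigorous for spin systems by Aizenman and Wehr \cite{AW90}. The difficulty here is that the two arborescences themselves depend on the weights, possibly in a chaotic way.

\subsection{Outline of the proof}

Section~\ref{sec:CLEB} describes the clusters. In Section~\ref{sec:ground} we define ground states on an infinite graph and show that there are at most two. If there is only one, it is the wired MSA. We then deduce Theorems~\ref{thm:main} and~\ref{thm:wired} from three propositions.

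The first, proved in Section~\ref{sec:limits}, says that every subsequential local limit is a ground state. In a finite graph very large clusters may form and swallow small ones, as in the snowball effect of \cite{BR26}. A deterministic count shows that they disturb only a vanishing fraction of the vertices.

The second, proved in Section~\ref{sec:select}, says that under (Q) no invariant rule can prefer one of two ground states. A local limit must then choose between them with a fair coin, and this determines its law.

The third, proved in Section~\ref{sec:two}, excludes two ground states when $\mu$ has a lower semicontinuous density. We show that the two ground states would be the gradients of two concave functions of the weights. They are opposite to each other where they differ, whereas gradients of concave functions cannot respond to noise in opposite ways. This rules out chaos, and the Imry--Ma argument applies. The inequality for concave functions is a variant, for the uniform measure on a cube, of a Gaussian inequality of Hu \cite{Hu97}.

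Section~\ref{sec:basins} proves Theorem~\ref{thm:ends} by a local surgery in the spirit of \cite{BLPS99,RS24}.

\subsection{Local topology and unimodularity}\label{sec:local}

We follow \cite{AL07}. We mark each edge with its weight and with the indicator that it belongs to the arborescence. Two rooted marked graphs are close in the local topology if large balls around their roots are isomorphic, with nearly equal marks. A random rooted marked graph is \textbf{unimodular} if it satisfies the mass transport principle
\[
\E\sum_x f(G,o,x)=\E\sum_x f(G,x,o)
\]
for all nonnegative measurable isomorphism-invariant $f$. Weak limits of uniformly rooted finite marked graphs are unimodular. An event is \textbf{invariant} if it does not depend on the root. An additional random structure is invariant if the graph marked with it is unimodular. We use one external fact about unimodular graphs.

\begin{thm}[{\cite[Theorems 6.1 and 6.2]{AL07}}]\label{thm:AL}
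An infinite unimodular random tree whose root has expected degree at most $2$ has at most two ends almost surely.
\end{thm}

Call $(G,o)$ \textbf{hyperfinite} if, for every $\eps>0$, there is an invariant partition of $V$ into finite sets such that, with probability at least $1-\eps$, the class of $o$ contains all the neighbours of $o$. Call it \textbf{nonamenable} if it is not hyperfinite conditionally on any invariant event of positive probability, even one involving extra randomness. For ergodic graphs with finite mean degree, this is invariant nonamenability as in \cite[Section 8]{AL07} and \cite{RS24}.

The next two lemmas are standard.

\begin{lemma}\label{lem:partition}
Let $H$ be an invariant subgraph of $G$, let $V'$ be an invariant set of vertices, and let $r\ge1$. Using independent labels, one can construct an invariant partition of $V$ into sets of diameter at most $4r$ in the metric of $H$, such that the class of each vertex of $V'$ contains $\Ball_H(v,r)$ for some $v\in V'$. The same holds in a finite graph.
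\end{lemma}

\begin{proof}
Choose a maximal subset of $V'$ with mutual $H$-distances greater than $2r$. This can be done invariantly, in rounds with fresh labels: in each round, add every available vertex whose label is the smallest among the available vertices within distance $2r$. Assign each vertex within distance $2r$ of the chosen set to its nearest chosen vertex, breaking ties by labels. The remaining vertices are singleton classes.
\end{proof}

Taking $H=G$ and $V'=V$ in an infinite graph gives a partition that is independent of the weights and whose classes have at least $r$ vertices. If $z$ is uniform in the class of $o$, then $o$ and $z$ are exchangeable, and their distance tends to infinity in probability as $r\to\infty$.

\begin{lemma}\label{lem:01}
If $G$ is infinite, then every invariant event $A$ of $(G,w)$ satisfies $\P(A\mid G,o)\in\{0,1\}$.
\end{lemma}

\begin{proof}
Approximate $A$ by a local event at $o$, and by the same local event at the vertex $z$ above. Given the graph, these two events are independent when $z$ is far from $o$. Hence $\P(A)=\E[\P(A\mid G,o)^2]$.
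\end{proof}

For $\beta>0$, let $H_\beta$ be the subgraph of those edges whose two orientations both have weight at most $\beta$. It is a Bernoulli percolation whose parameter tends to $1$ as $\beta\to\infty$, and every fixed path lies in $H_\beta$ for large $\beta$. Thus (Q) implies that the $H_\beta$-component of $o$ has quadratic growth with probability tending to $1$.

\section{The CLEB algorithm and its clusters}\label{sec:CLEB}

This section is deterministic. We assume that the weights are positive and \textbf{generic}, meaning that no nontrivial finite integer combination of them vanishes. This holds almost surely. The results below restate the CLEB algorithm \cite{CL65,Edm67,Bock71} and its linear programming dual \cite{Ful74}; the same nested sets appear as the cycles of Freidlin and Wentzell \cite[Chapter 6]{FW}. We include proofs because we need a form that applies to infinite graphs.

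\subsection{Clusters}

An edge \textbf{leaves} $S$ if its tail is in $S$ and its head is not.

\begin{defn}
Clusters are finite proper subsets of $V$, defined by induction on their size. Each cluster $S$ has an \textbf{exit edge} $\ex(S)$, whose tail we denote by $\tl(S)$, and a \textbf{price} $y(S)$.
\begin{itemize}
\item Every singleton is a cluster. A larger set is a cluster if it can be partitioned into clusters $C_1,\dots,C_m$, $m\ge2$, such that the head of $\ex(C_i)$ lies in $C_{i+1}$ for all $i$ modulo $m$.
\item Among the edges $e$ leaving $S$, the exit edge minimizes
\[
w(e)-\sum_{C:\ e_-\in C\subsetneq S}y(C),
\]
where the sum is over clusters. The price $y(S)$ is the minimum value.
\end{itemize}
\end{defn}

Every set contracted by the CLEB algorithm is a cluster, and its price is the weight that the algorithm subtracts from its outgoing edges. For the moment, break ties in the definition arbitrarily.

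\begin{lemma}\label{lem:laminar}
\textup{(a)} If $C\subsetneq S$ are clusters, then the head of $\ex(C)$ lies in $S$. \textup{(b)} Any two clusters are disjoint or nested.
\end{lemma}

\begin{proof}
We induct on the sum of the sizes of the two clusters. Let $S$ be partitioned into $C_1,\dots,C_m$ as in the definition, and let $C$ be a cluster that meets $S$ but does not contain it. We claim that $C\subset C_i$ for some $i$. Otherwise, by (b) for the pairs $(C_i,C)$, each $C_i$ is either a proper subset of $C$ or disjoint from $C$, and both cases occur. Then $C_i\subsetneq C$ and $C_{i+1}\cap C=\emptyset$ for some $i$, contradicting (a) for $(C_i,C)$.

The claim gives (b). It also gives (a): if $C=C_i$ use the definition, and otherwise use (a) for $(C,C_i)$.
\end{proof}

So the $C_i$ are the maximal proper subclusters of $S$. We call them its \textbf{children}, and $S$ their \textbf{parent}. By (a), the map $S\mapsto\ex(S)$ is injective. The prices of the proper subclusters of $S$ are integer combinations of weights of edges that do not leave $S$, so by genericity there are no ties.

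Clusters are connected. Whether $S$ is a cluster, and if so its exit edge and price, depend only on the weights of the edges with tail in $S$. The cluster property and the exit edge are unchanged by small perturbations of these weights.

Prices are nonnegative, since an edge leaving $S$ also leaves one of its children. The clusters left by an edge $e$ form a chain, so the definition and Lemma~\ref{lem:laminar}(a) give
\begin{equation}\label{eq:dual}
\sum_{S:\ e\text{ leaves }S}y(S)\le w(e),\qquad\text{with equality if $e$ is an exit edge.}
\end{equation}
Summing along a path, we obtain
\begin{equation}\label{eq:h}
h(a,b):=\sum_{S:\ a\in S,\ b\notin S}y(S)\ \le\ \text{the weight of any oriented path from $a$ to $b$.}
\end{equation}

We abbreviate $S\sm\{z\}$ to $S\sm z$.

\begin{lemma}\label{lem:CLEB}
Let $D\subsetneq V$ be finite.
\begin{enumerate}[\upshape(a)]
\item $M_D$ is the union of $M_{S\sm\tl(S)}\cup\{\ex(S)\}$ over the maximal clusters $S$ contained in $D$. In particular, each of its edges is the exit edge of a cluster contained in $D$.
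\item If $S$ is a cluster not contained in $D$, then $M_D$ agrees with $M_{S\cap D}$ on $S\cap D$, and these edges have their heads in $S$.
\item Each cluster $S\subset D$ is left by exactly one edge of $M_D$. If $z$ is the tail of that edge, then $M_D$ agrees with $M_{S\sm z}$ on $S\sm z$.
\item $W_D=\sum_{S\subset D}y(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $M_D$ recursively by (a). We verify (b), (c) and the absence of cycles by induction on $|D|$, and then prove minimality.

For (b), the maximal clusters in $D$ that meet $S$ are proper subsets of $S$. They are therefore the maximal clusters in $S\cap D$, and Lemma~\ref{lem:laminar}(a) locates the heads.

For (c), let $S'\supset S$ be maximal in $D$ and put $t=\tl(S')$. If $t\notin S$, apply (c) to $S'\sm t$. If $t\in S$, apply (b) to $S'\sm t$; then $\ex(S')$ is the only edge leaving $S$.

Inside a maximal cluster $S'$, all paths lead to $\tl(S')$. A cycle of $M_D$ would thus give a cycle of maximal clusters, whose union would be a larger cluster in $D$. So there is no cycle.

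Every spanning arborescence of $D$ leaves each cluster $S\subset D$ at least once. By \eqref{eq:dual}, its weight is at least $\sum_{S\subset D}y(S)$. By (a), (c) and the equality case of \eqref{eq:dual}, $M_D$ attains this bound. The minimizer is unique by genericity.
\end{proof}

\subsection{Summary of notations}
\begin{itemize}
\item $M_D$, $W_D$: the MSA of $D$ with boundary $V\sm D$, and its weight.
\item $\ex(S)$, $\tl(S)$, $y(S)$: the exit edge of the cluster $S$, its tail, and the price of $S$.
\item $h(a,b)$: the total price of the clusters containing $a$ but not $b$.
\item $H_\beta$: the subgraph of edges with weight at most $\beta$ in both orientations.
\item $\cT$, $T^z$, $T^\xi$, $\ell$, $\pi$: the exit tree and related objects, defined in Section~\ref{sec:tree}.
\end{itemize}

\section{Analysis of the ground states}\label{sec:ground}

In this section $G$ is infinite.

\begin{defn}
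A \textbf{ground state} is a choice $T$ of one outgoing edge $T(x)$ at every vertex $x$, such that:
\begin{description}
\item[(G1)] each cluster $S$ is left by exactly one edge of $T$, and if $z$ is its tail then $T$ agrees with $M_{S\sm z}$ on $S\sm z$;
\item[(G2)] each edge of $T$ is an exit edge.
\end{description}
We call $w$ \textbf{engulfing} if every finite set of vertices is contained in a cluster.
\end{defn}

An edge that leaves a cluster $S$ and is an exit edge must be $\ex(C)$ for some $C\supset S$. So if $S$ has no parent, every ground state contains $\ex(S)$ and is determined on $S$.

\subsection{Weights that are not engulfing}

\begin{prop}\label{prop:notengulf}
On any infinite graph, almost surely on the event that $w$ is not engulfing, the wired MSA exists and is the unique ground state.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:CLEB}(d), the quantity
\[
U_D(x):=W_D-W_{D\sm x}=\sum_{S:\ x\in S\subset D}y(S)
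\]
increases with $D$ to a limit $U(x)$. If $w$ is not engulfing, then some neighbours $a,b$ lie in no common cluster. By \eqref{eq:h}, $U(a)=h(a,b)<\infty$, and so $U(x)\le h(x,a)+U(a)<\infty$ for every $x$.

Fix an edge $e$ with tail $x$, freeze the other weights, and regard $t=w(e)$ as a variable. The term $W_{D\sm x}$ does not depend on $t$. Hence $U_D(x)$ is a concave $1$-Lipschitz function of $t$, with derivative $\one\{e\in M_D\}$ at generic $t$. These functions increase with $D$, so their limit is either identically infinite or finite and concave. In the second case their derivatives converge at all but countably many $t$. Since $w(e)$ is atomless and independent of the other weights, $\one\{e\in M_D\}$ converges almost surely on $\{U(x)<\infty\}$. So the wired MSA exists, and it is a ground state by Lemma~\ref{lem:CLEB}.

Let $T$ be any ground state and $x$ any vertex. If $x$ lies in a cluster with no parent, then $T(x)$ is determined. Otherwise, let $S_0\subsetneq S_1\subsetneq\cdots$ be the clusters containing $x$, and let $e_j$ be the edge of $T$ leaving $S_j$. An exit edge leaves only finitely many clusters, so $e_{j+1}\ne e_j$ for infinitely many $j$. For such $j$, the exit edge $e_j$ leaves $S_j$ but not $S_{j+1}$, and hence $e_j=\ex(S_j)$. Let $D_j$ be a large ball containing $S_{j+1}$, with one vertex of $S_{j+1}\sm S_j$ removed. Then $S_j$ is a maximal cluster in $D_j$, so $T(x)=M_{D_j}(x)$. The sets $D_j$ eventually contain any finite set, so $T$ is the wired MSA.
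\end{proof}

\subsection{Engulfing weights and the exit tree}\label{sec:tree}

Suppose that $w$ is engulfing, so every cluster has a parent. For $z\in V$, the arborescences $M_{S\sm z}$ with $S$ a cluster containing $z$ are consistent, by Lemma~\ref{lem:CLEB}(b). Their union $T^z$ has one outgoing edge at every vertex other than $z$.

The \textbf{exit tree} $\cT$ has as its nodes the vertices of $G$ and the clusters that are not singletons. For each cluster $C$, it has an unoriented link, labelled $C$, between the vertex $\tl(C)$ and the parent of $C$. The vertices of a cluster $S$ and the non-singleton clusters contained in $S$ span a subtree $\cT_S$. Indeed, $\cT_S$ is obtained by joining the subtree of each child to the node $S$ by a single link. Thus $\cT$ is a tree. It is locally finite because $C\mapsto\ex(C)$ is injective.

\begin{lemma}\label{lem:path}
For $x\ne z$, we have $T^z(x)=\ex(C)$, where $C$ labels the first link of the path in $\cT$ from $x$ to $z$.
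\end{lemma}

\begin{proof}
We induct on the size of the smallest cluster $P$ containing $x$ and $z$. Let $C$ be the child of $P$ containing $x$. The path from $x$ to $z$ runs inside $\cT_C$ to $\tl(C)$ and then uses the link $C$. Also, $C$ is a maximal cluster in $P\sm z$. So $T^z(x)=\ex(C)$ if $x=\tl(C)$, and $T^z(x)=T^{\tl(C)}(x)$ otherwise.
\end{proof}

Consequently, as $z$ tends to an end $\xi$ of $\cT$, the arborescence $T^z$ converges to a limit $T^\xi$.

\begin{prop}\label{prop:engulf}
If $w$ is engulfing, then $\xi\mapsto T^\xi$ is a bijection between the ends of $\cT$ and the ground states. If $\cT$ has one end, then the wired MSA exists and is the ground state. If $(G,o)$ is unimodular, then almost surely on the event that $w$ is engulfing, $\cT$ has at most two ends.
\end{prop}

\begin{proof}
Each $T^\xi$ is a ground state by Lemma~\ref{lem:CLEB}. By Lemma~\ref{lem:path}, the ground states of two distinct ends differ exactly at the vertices on the bi-infinite path joining those ends. Conversely, let $T$ be a ground state and let $S_j$ be clusters increasing to $V$. If $z_j$ is the tail of the edge of $T$ leaving $S_j$, then $T=T^{z_j}$ on $S_j\sm z_j$. By (G2), $z_j$ leaves every finite set. A subsequence converges to an end $\xi$, and $T=T^\xi$.

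If $D$ is large, then the maximal cluster $S\subset D$ containing $x$ is large, $\tl(S)$ is far from $x$, and $M_D(x)=T^{\tl(S)}(x)$. This proves the second statement.

For the third, condition on $w$ being engulfing. Merge each cluster node into the vertex $\tl(C)$, where $C$ is its child with the heaviest exit edge. This gives an invariant tree on $V$ with the same ends as $\cT$, in which every cluster spans a subtree. The maximal clusters of size at most $k$ form an invariant partition of $V$. By mass transport, the expected degree of $o$ within its class is less than $2$. Let $k\to\infty$ and apply Theorem~\ref{thm:AL}.
\end{proof}

In all cases, ground states are limits of arborescences, so they contain no oriented cycles.

When $w$ is engulfing and $\cT$ has two ends, we call $w$ \textbf{two-ended}. We then write $\ell$ for the bi-infinite path of $\cT$, and $\pi(x)$ for the node of $\ell$ nearest to $x$. An edge is \textbf{contested} if it belongs to exactly one of the two ground states. There are two contested edges at each vertex of $\ell$, and none elsewhere.

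\subsection{Proof of the main theorems}

The following three propositions are proved in Sections~\ref{sec:limits}, \ref{sec:select} and~\ref{sec:two} respectively. In the last two, $(G,o)$ is any infinite unimodular random graph.

\begin{prop}\label{prop:limits}
In the setting of Theorem~\ref{thm:main}, let $(G,o,w,T)$ be a subsequential limit of the weighted graphs together with their MSAs. Then $T$ is almost surely a ground state.
\end{prop}

\begin{prop}\label{prop:select}
Assume \textup{(Q)}. There is no invariant event of $(G,w)$ of positive probability on which $w$ is two-ended and one of the two ground states is selected by a measurable rule that depends only on the unrooted weighted graph.
\end{prop}

\begin{prop}\label{prop:two}
Assume \textup{(Q)} and that $\mu$ has a lower semicontinuous density. Then almost surely $w$ is not two-ended.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:wired}]
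On the event that $w$ is engulfing, the partitions into maximal clusters of size at most $k$ show that $G$ is hyperfinite. So under (N) this event has probability zero. Under either hypothesis of Theorem~\ref{thm:wired}, Propositions~\ref{prop:notengulf}, \ref{prop:engulf} and~\ref{prop:two} now show that the wired MSA exists and is the unique ground state. By Proposition~\ref{prop:limits}, every subsequential limit equals it. The sequence is tight because $(G_n,o_n)$ converges. This proves Theorem~\ref{thm:wired}, and Theorem~\ref{thm:main} under (N).

Now assume (Q), and let $(G,o,w,T)$ be a subsequential limit. It is unimodular, and $T$ is one of at most two ground states. Let $\rho(G,o,w,\cdot)$ be the conditional law of $T(o)$ given $(G,o,w)$. The weights are distinct, so they identify the vertices and edges. By the mass transport principle, $\rho(G,x,w,\cdot)$ is then the conditional law of $T(x)$ given $(G,o,w)$, for every $x$.

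Hence the conditional probabilities of the ground states do not depend on the root. If there were two ground states with unequal conditional probabilities, selecting the likelier one would contradict Proposition~\ref{prop:select}. Therefore, given $(G,o,w)$, the limit $T$ is uniform among the ground states. This determines its law.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
In a., the limit is the Poisson$(\lambda)$ Galton--Watson tree conditioned to survive, which has infinitely many ends. A hyperfinite unimodular tree has mean degree at most $2$, so (N) follows from Theorem~\ref{thm:AL}.

In c., the limit has bounded degree and a positive Cheeger constant. In any finite set, a fixed fraction of the vertices has a neighbour outside the set, so mass transport gives (N). The last assertion follows from Theorem~\ref{thm:wired}.

In b., we check (Q). The infinite component of supercritical percolation on $\Z^2$ has positive density, and its intrinsic distances from a fixed vertex grow at most linearly \cite{AP96}. So (Q) holds on $\Z^2$, and hence on $\Z^d$ for $d\ge2$. A recurrent transitive graph of superlinear growth is quasi-isometric to $\Z^2$ \cite[Theorem 5.13]{Woe00}. It inherits (Q), because finite range dependent percolation of high density dominates supercritical Bernoulli percolation \cite{LSS97}. On a transient transitive graph, percolation with $p$ close to $1$ has a transient component \cite{Hut23}. By the Nash-Williams criterion and Cauchy--Schwarz, the balls of that component satisfy $|\Ball(x,r)|/r^2\to\infty$.
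\end{proof}

\section{Local limits are ground states}\label{sec:limits}

In this section we prove Proposition~\ref{prop:limits}. The main step is a deterministic bound on the number of vertices disturbed by large clusters.

Let $G$ be finite, let $D\subsetneq V$, and fix $k\ge1$ and $\gamma>0$. Let $\cL$ be the family of clusters contained in $D$ with more than $k$ vertices. For $x\in D$, let $\cL_x$ consist of the members of $\cL$ left by the edge $M_D(x)$. Call $x$ \textbf{bad} if $\sum_{S\in\cL_x}y(S)\ge\gamma$.

\begin{lemma}\label{lem:count}
Let $\Lambda_1,\dots,\Lambda_m$ be disjoint sets of vertices such that $h(a,b)\le L$ whenever $a$ and $b$ lie in the same set. Then their union contains at most $(1+L/\gamma)(m+|V|/k)$ bad vertices.
\end{lemma}

\begin{proof}
The families $\cL_x$ are disjoint, by Lemma~\ref{lem:CLEB}(c). For bad $x$, the family $\cL_x$ is an initial segment of the chain of members of $\cL$ containing $x$. Let $S_x$ be its smallest element.

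Suppose that $x_1,\dots,x_p$ are bad, with $S_{x_1}\subsetneq\cdots\subsetneq S_{x_p}$. For $j<p$, the cluster $S_{x_p}$ contains $x_j$ and does not belong to $\cL_{x_j}$. So every member of $\cL_{x_j}$ is a proper subset of $S_{x_p}$, and it contains $x_1$. Therefore
\begin{equation}\label{eq:chain}
(p-1)\gamma\le h(x_1,z)\quad\text{if no member of $\cL$ strictly inside $S_{x_p}$ contains $z$.}
\end{equation}

The minimal members of $\cL$ are disjoint, so there are at most $|V|/k$ of them. Number them. For bad $x$, let $i(x)$ be the smallest number of a minimal member contained in $S_x$. Bad vertices with the same value of $i$ have distinct and nested clusters $S_x$. Call a bad vertex of $\Lambda_j$ \emph{leading} if it minimizes $i$ among the bad vertices of $\Lambda_j$.

Apply \eqref{eq:chain} to the leading vertices of $\Lambda_j$, with $z=x_p$. It shows that there are at most $1+L/\gamma$ of them.

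Next, apply \eqref{eq:chain} to all the non-leading vertices with a given value of $i$, taking for $z$ a leading vertex of the set that contains $x_1$. This is allowed because $z\notin S_{x_p}$. Indeed, otherwise $S_z\subset S_{x_p}$, which gives $i(x_p)\le i(z)<i(x_1)=i(x_p)$. So there are at most $1+L/\gamma$ non-leading vertices for each value of $i$.
\end{proof}

\begin{lemma}\label{lem:superlinear}
Under \textup{(N)} or \textup{(Q)}, the probability that $|\Ball_{H_\beta}(o,r)|/r\to\infty$ tends to $1$ as $\beta\to\infty$.
\end{lemma}

\begin{proof}
This is clear under (Q). Under (N) we have $p_c(G)<1$ almost surely, since on the event $\{p_c=1\}$ percolation components witness hyperfiniteness. Percolating in two steps shows that, for $p>p_c(G)$, some component of $p$-percolation itself has $p_c<1$.

Such a component has superlinear growth. Otherwise, infinitely many pairs of consecutive spheres would have bounded size. This would give infinitely many disjoint edge cutsets of bounded size, and hence $p_c=1$. Finally, $o$ is joined to this component in $H_\beta$ once $\beta$ is large.
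\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limits}]
Pass to the subsequence and assume that the convergence is almost sure. Since $|\partial_n|/|V_n|\to0$ and the sizes of balls are tight, the limit has no boundary vertices. Each cluster of $(G,w)$ is a cluster of $G_n$ for large $n$, with the same subclusters and exit edges. So (G1) follows from Lemma~\ref{lem:CLEB}(c).

By unimodularity, it is enough to prove (G2) for the edge $e=T(o)$. Suppose that $e$ is not an exit edge. By (G1) and Lemma~\ref{lem:CLEB}(a), $e$ then leaves every cluster containing $o$.

Let $x$ send unit mass to $v$ if $x$ and $v$ lie in a common cluster and $T(v)$ leaves every cluster containing $v$. By (G1), each vertex sends mass at most $1$, so almost surely no vertex receives infinite mass. Hence $o$ lies in a largest cluster $S$. Since $e$ leaves $S$ and $e\ne\ex(S)$,
\[
g:=w(e)-\sum_{C\ni o}y(C)>0.
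\]
Set $g=0$ if $T(o)$ is an exit edge. We must show that $g=0$ almost surely.

In $G_n$, the MSA edge at $o_n$ is an exit edge, so equality holds in \eqref{eq:dual}. For fixed $k$ and large $n$, the clusters of size at most $k$ containing $o_n$ are the same as in the limit. So if $g>2\gamma$, then $o_n$ is bad for all large $n$.

In $G_n$, apply Lemma~\ref{lem:partition} with $H=H_\beta$ and $V'=\{x:|\Ball_{H_\beta}(x,r)|\ge Ar\}$. At most $|V_n|/(Ar)$ classes meet $V'$, and $h\le4\beta r$ within each class by \eqref{eq:h}. Lemma~\ref{lem:count} and Fatou's lemma give
\[
\P(g>2\gamma)\le\P\bigl(|\Ball_{H_\beta}(o,r)|<Ar\bigr)+\Bigl(1+\frac{4\beta r}{\gamma}\Bigr)\Bigl(\frac1{Ar}+\frac1k\Bigr).
\]
Let $k$, $r$, $A$ and $\beta$ tend to infinity, in this order. By Lemma~\ref{lem:superlinear}, the right side tends to $0$.
\end{proof}

\section{No rule selects one of two ground states}\label{sec:select}

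In this section we prove Proposition~\ref{prop:select}. Its two lemmas will also be used in Section~\ref{sec:two}. By Lemma~\ref{lem:01}, an invariant event of $(G,w)$ is determined by $G$, and conditioning on it preserves all our assumptions. So in this section and the next we assume (Q) and that \emph{$w$ is almost surely two-ended}, and we look for a contradiction.

\subsection{Comparing two weight configurations}

The next lemma is deterministic. It says that a perturbation which keeps most of the perturbed edges contested cannot favour either ground state by much more than the diameter of the region.

\begin{lemma}\label{lem:compare}
Let $w$ and $w'$ be generic and two-ended. Suppose that they agree outside a set $J$ of edges whose tails lie in a finite set $\Lambda$. Suppose also that $h\le L$ on $\Lambda\times\Lambda$ for both $w$ and $w'$. Put $\Delta=w-w'$. Let $T$ be either ground state of $w$, and put $\theta_e=2\cdot\one\{e\in T\}-1$. Then
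\[
\sum_{e\in J}\Delta_e\theta_e\ \le\ 2\sum_{\substack{e\in J\text{ not}\\ \text{contested for }w}}|\Delta_e|\ +\sum_{\substack{e\in J\text{ not}\\ \text{contested for }w'}}|\Delta_e|\ +4L+8\max_e|\Delta_e|.
\]
\end{lemma}

\begin{proof}
Primes refer to $w'$. Let $D$ be a finite set containing a $w$-cluster and a $w'$-cluster that both contain $\Lambda$. For $z\in\Lambda$, Lemma~\ref{lem:CLEB}(b) gives $M_{D\sm z}=T^z$ and $M'_{D\sm z}=T'^z$ on $\Lambda\sm z$. For $z,u\in\Lambda$, minimality gives
\[
W'_{D\sm z}\le W_{D\sm z}-\sum_{e\in T^z}\Delta_e,\qquad W_{D\sm u}\le W'_{D\sm u}+\sum_{e\in T'^u}\Delta_e.
\]
By Lemma~\ref{lem:CLEB}(d), we have $|W_{D\sm z}-W_{D\sm u}|\le L$, and the same holds for $w'$. Let $\theta^z$ and $\theta'^u$ be the $\pm1$ vectors of $T^z$ and $T'^u$ on $J$. Adding the two inequalities gives
\begin{equation}\label{eq:mono}
\langle\Delta,\theta^z\rangle\le\langle\Delta,\theta'^u\rangle+4L.
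\end{equation}

Choose $z\in\Lambda$ so that $\pi(z)$ is furthest along $\ell$ towards the end defining $T$. By Lemma~\ref{lem:path}, $T^z$ agrees with $T$ at every vertex of $\ell\cap\Lambda$ other than $\pi(z)$. So $\theta^z_e=\theta_e$ for all but at most two of the $w$-contested edges of $J$.

Choose $u_1,u_2\in\Lambda$ in the same way for the two ends of $\cT'$. Then $\theta'^{u_1}_e+\theta'^{u_2}_e=0$ for all but at most four of the $w'$-contested edges of $J$. The lemma follows by averaging \eqref{eq:mono} over $u\in\{u_1,u_2\}$.
\end{proof}

\subsection{Choosing the edges to perturb}

Let $E_e$ be events determined by the unrooted weighted graph and the edge $e$. Suppose that, with positive probability, $E_e$ holds for some edge with tail $o$.

\begin{lemma}\label{lem:test}
There are $\beta,\delta,c>0$ such that the following holds for every $\eta>0$ and all large $r$. On an enlarged probability space, there are a $\sigma$-field $\cF$ that determines $(G,o)$, an $\cF$-measurable finite set $\Lambda\subset V$, and an $\cF$-measurable set $J$ of $N$ edges with tails in $\Lambda$. On an $\cF$-measurable event of positive probability, they have these properties.
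\begin{enumerate}[\upshape(i)]
\item The weights outside $J$ are $\cF$-measurable. Given $\cF$, the weights on $J$ are independent and at most $\beta$. Each is uniform on two points whose distance lies in $[\delta,2\delta]$.
\item The graph $H_\beta$ is $\cF$-measurable, and $\Lambda$ has diameter at most $4r$ in its metric.
\item $N\ge cr^2$, and the number $B$ of edges $e\in J$ for which $E_e$ fails satisfies
\[
\E[B\mid\cF]\le N/100,\qquad\Var(B\mid\cF)\le\eta N^2.
\]
\end{enumerate}
If $\mu$ has a lower semicontinuous density, then in \textup{(i)} we may instead take each weight to be uniform on an interval of length $\delta$ on which the density is bounded below.
\end{lemma}

\begin{proof}
Put $\eps=10^{-3}$. Let $\bar E_e$ be the event that $E_e$ holds, $w(e)<\beta$, $\deg(e_-)\le\beta$, and the $H_\beta$-component of $e_-$ has quadratic growth. For a family of events $A=(A_e)$, put
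\[
m(A)=\E\sum_{e:\,e_-=o}\one\{\deg(o)\le\beta\}\one_{A_e}.
\]
This is a finite measure. By (Q), we can fix an integer $\beta$ with $m(\bar E)>0$.

\emph{Step 1: a local test.} We give each edge a coarse value $I_e$, so that the pairs $(w(e),I_e)$ are i.i.d. We then find a radius $R$ and events $A_e$ with the following properties. The event $A_e$ is determined by $I_e$, the graph near $e_-$, and the weights of the other edges with tails within distance $R$ of $e_-$. On $A_e$, we have $\deg(e_-)\le\beta$, and the law of $w(e)$ given $I_e$ is as in (i). Finally,
\[
m(A)>0,\qquad m(A\sm\bar E)\le\tfrac\eps2\,m(A).
\]

For two points, take an independent copy $\tilde w$ of $w$, and let $I_e$ be the unordered pair $\{w(e),\tilde w(e)\}$. Consider the event that $\bar E_e$ holds whichever of these two values is given to $e$. It has positive $m$-measure by Cauchy--Schwarz, and it depends on $w(e)$ only through $I_e$. As $\mu$ is atomless, for some $\delta>0$ it still has positive measure if we require the two values to be at a distance in $[\delta,2\delta]$. Let $A_e$ be a close local approximation of this event, retaining the restrictions on $I_e$ and on the degree.

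For intervals, let $f$ be the density. Let $f_n(t)$ be the infimum of $f$ over the dyadic interval of length $2^{-n}$ containing $t$. By lower semicontinuity, $f_n\uparrow f$ almost everywhere. With probability $f_n(w(e))/f(w(e))$, let $I_e$ be the dyadic interval containing $w(e)$; otherwise let $I_e$ be blank. Given a non-blank $I_e$, the weight is uniform on it. For large $n$, blanks are rare, and $\bar E_e$ is closely approximated by a local event that depends on $w(e)$ only through its dyadic interval. Let $A_e$ be that event, with the further requirements that $I_e$ is a non-blank interval in $[0,\beta]$ and that $\deg(e_-)\le\beta$. Put $\delta=2^{-n}$.

\emph{Step 2: thinning.} Mark each edge independently with probability $q$. Call a marked edge $e$ isolated if no other marked edge has its tail within distance $R$ of $e_-$. Let $\cJ$ be the set of isolated edges $e$ for which $A_e$ holds. Let $a$ be the probability that $o$ is the tail of an edge of $\cJ$, and let $\P^*$ be the law conditioned on this event.

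Given $G$, an edge is isolated with a probability that is at most $q$ and asymptotic to $q$ as $q\to0$. So we can fix $q$ such that $a>0$ and, under $\P^*$, the edge of $\cJ$ at $o$ satisfies $\bar E_e$ with probability at least $1-\eps$.

The set $\cJ$ is determined by the marks, the coarse values of the marked edges, and the weights of the unmarked edges. Given these data and all the weights outside $\cJ$, the graph $H_\beta$ is known, and the weights on $\cJ$ are independent with the laws required in (i).

\emph{Step 3: the region.} Choose $\kappa>0$ such that, for all large $r$, the set $V'=\{x:|\Ball_{H_\beta}(x,r)|\ge\kappa r^2\}$ contains $o$ with $\P^*$-probability at least $1-2\eps$. Apply Lemma~\ref{lem:partition} to $H_\beta$ and $V'$. Let $\Lambda$ be the class of $o$, and let $J$ consist of the edges of $\cJ$ with tails in $\Lambda$. Let $\cF$ be generated by the rooted graph, the marks, the labels of the partition, the coarse values of the marked edges, and the weights outside $J$. Then (i) and (ii) hold.

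By mass transport, under $\P^*$ the edge of $\cJ$ at $o$ is a uniform element of $J$. Hence $\E^*[B/N]\le\eps$, and so $\P^*(\E[B\mid\cF]>N/100)\le100\eps$. Mass transport also gives
\[
\P^*(N<\eps a|\Lambda|)=\frac1a\,\E\Bigl[\frac N{|\Lambda|}\one\{N<\eps a|\Lambda|\}\Bigr]\le\eps.
\]
With $c=\eps a\kappa$, the first two bounds in (iii) therefore hold with $\P^*$-probability at least $1-103\eps$.

\emph{Step 4: the variance.} Given $\eta'>0$, approximate $E_e$ by an event depending only on the edges with tails within some distance $R'$ of $e_-$, with an error of $\P^*$-probability at most $\eta'$. The corresponding count $B'$ satisfies $\E^*[(B-B')^2/N^2]\le\eta'$. Moreover, $\Var(B'\mid\cF)$ is at most the number of pairs of edges of $J$ whose tails are within distance $2R'$. Thus
\[
\E^*\bigl[N^{-2}\Var(B'\mid\cF);\,N\ge cr^2\bigr]\le\E^*\min\Bigl(1,\frac{|\Ball_G(o,2R')|}{cr^2}\Bigr)\xrightarrow[r\to\infty]{}0.
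\]
Since $\eta'$ is arbitrary, $\P^*(N\ge cr^2,\ \Var(B\mid\cF)>\eta N^2)\to0$.
\end{proof}

\subsection{The tilting argument}\label{sec:tilt}

Given the constants of Lemma~\ref{lem:test}, set
\[
\tau=10^{-6},\qquad A=\frac{100\beta}{\delta\sqrt c},\qquad \eta=10^{-4}e^{-A^2/(2\tau)},\qquad s=\frac A{\sqrt N}.
\]
Take $r$ so large that the lemma applies and $s\le1/100$. Fix a typical realization of $\cF$ satisfying (i)--(iii). In the tilting arguments, expectations are conditional on this realization.

Suppose that $w'$ agrees with $w$ outside $J$, and that its law has a density with respect to that of $w$ with second moment at most $e^{A^2/(2\tau)}$. By Cauchy--Schwarz and (iii),
\begin{equation}\label{eq:tilted}
\E B(w')\le\frac N{100}+\bigl(e^{A^2/(2\tau)}\eta\bigr)^{1/2}N=\frac N{50}.
\end{equation}
Almost surely $w'$ is generic and two-ended. By (ii) and \eqref{eq:h}, Lemma~\ref{lem:compare} applies with $L=4\beta r$. Both here and in Section~\ref{sec:two}, we will deduce from it that
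\begin{equation}\label{eq:absurd}
\tfrac14\,\delta sN\le16\beta r+8\beta.
\end{equation}
This is a contradiction, because the left side equals $\delta A\sqrt N/4\ge25\beta r$.

\begin{proof}[Proof of Proposition~\ref{prop:select}]
By Lemma~\ref{lem:01}, we may assume that the rule is defined almost surely. Call the selected ground state $T^+$ and the other one $T^-$. Use Lemma~\ref{lem:test} with two points and $E_e=\{e\in T^+\sm T^-\}$.

Obtain $w'$ from $w$ as follows. Independently for each $e\in J$, if $w(e)$ has its upper value, lower it with probability $s$. The density of $w'$ has second moment $(1+s^2)^N\le e^{A^2}$, so \eqref{eq:tilted} holds. We have $\Delta_e\ge0$ and
\[
\E\Delta_e\ge\delta s/2,\qquad\E[\Delta_e\mid w]\le2\delta s,\qquad\E[\Delta_e\mid w']\le2\delta s.
\]
Apply Lemma~\ref{lem:compare} with $T=T^+$. When $E_e$ holds, $e$ is contested and $\theta_e=1$. Taking expectations gives
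\[
\delta s\Bigl(\frac N2-4\,\E B(w)\Bigr)\le\delta s\bigl(4\,\E B(w)+2\,\E B(w')\bigr)+16\beta r+8\beta.
\]
By (iii) and \eqref{eq:tilted}, this implies \eqref{eq:absurd}.
\end{proof}

\section{Two ground states do not occur}\label{sec:two}

In this section we prove Proposition~\ref{prop:two}. We continue to assume that $w$ is almost surely two-ended. There is now no rule to tell us in which direction to perturb the weights. We will obtain one by showing that the ground states can be predicted from a noisy version of the weights.

\subsection{Ground states under local changes}

\begin{lemma}\label{lem:transport}
Given $G$, let $w'$ be obtained from $w$ by resampling the weights on a fixed finite set of edges. Almost surely, each ground state of $w$ differs from some ground state of $w'$ at only finitely many vertices.
\end{lemma}

The two ground states of $w$ differ at infinitely many vertices, so this correspondence is a bijection.

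\begin{proof}
It is enough to resample one edge. By unimodularity, we may take it to be a uniformly chosen edge with tail $o$. Primes refer to $w'$. The clusters avoiding $o$, with their exit edges and prices, are the same for $w$ and $w'$. Call the maximal ones \emph{blocks}. They partition $V\sm o$, and $T^o=T'^o$. For $z\ne o$, put
\[
\psi(z)=h'(o,z)-h(o,z).
\]
This function is constant on each block.

\emph{Step 1: $\psi$ is monotone.} We claim that $\psi$ is nonincreasing along the vertices, other than $o$, of any path in $\cT$ starting from $o$.

Let $f$ be an exit edge for $w$, from $a\ne o$ to $b\ne o$. Suppose that every $w$-cluster containing $o$ and $b$ also contains $a$. By the equality case of \eqref{eq:dual},
\[
h(o,b)-h(o,a)=\sum_{S\ni o:\ f\text{ leaves }S}y(S)=w(f)-\sum_{S\not\ni o:\ f\text{ leaves }S}y(S).
\]
The last expression is the same for $w'$, and by \eqref{eq:dual} it is an upper bound for $h'(o,b)-h'(o,a)$. Hence $\psi(b)\le\psi(a)$.

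Now let a path from $o$ pass through a cluster node $P$, coming from a vertex other than $o$. If $o\notin P$, then the vertices before and after $P$ lie in the same block. If $o\in P$, list the children of $P$ in cyclic order as $C_1,\dots,C_m$, with $o\in C_1$. Then $C_2,\dots,C_m$ are blocks, and the path goes from $\tl(C_1)$ to some $\tl(C_i)$. The preceding paragraph applies to $\ex(C_1),\dots,\ex(C_{m-1})$ and gives
\[
\psi(\tl(C_1))\ge\psi(\tl(C_2))\ge\cdots\ge\psi(\tl(C_m)).
\]
This proves the claim. By symmetry, $\psi$ is nondecreasing along paths in $\cT'$ starting from $o$.

\emph{Step 2: common blocks.} Let $\xi$ be an end of $\cT$. We claim that, for some end $\xi'$ of $\cT'$, infinitely many blocks contain both a vertex of the ray from $o$ to $\xi$ and a vertex of the ray from $o$ to $\xi'$.

Call $z$ \emph{good} if its block contains a vertex of $\ell$ and a vertex of $\ell'$. Let $\Lambda$ be the class of $o$ in the partition described after Lemma~\ref{lem:partition}, which is independent of the weights and has $|\Lambda|\ge r$. Let $z$ be uniform in $\Lambda$. The block of $z$ contains a vertex of $\ell$ precisely when the smallest cluster containing $z$ and a vertex of $\ell$ avoids $o$. Exchanging $o$ and $z$ shows that this has probability tending to $1$ as $r\to\infty$. The same holds for $\ell'$, since $w'$ has the law of $w$. So the proportion of good vertices in $\Lambda$ tends to $1$ in probability.

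Each $v\in\Lambda$ determines two closed half-lines of $\ell$ starting at $\pi(v)$. For any $\eps>0$, at most $2\eps|\Lambda|$ vertices $v$ have a half-line that contains $\pi(z)$ for fewer than $\eps|\Lambda|$ vertices $z\in\Lambda$. By mass transport, $o$ is such a vertex with probability at most $2\eps$. Let $r\to\infty$ and then $\eps\to0$. Almost surely, each half-line from $\pi(o)$ contains $\pi(z)$ for infinitely many good $z$.

The subtrees of the blocks are finite and disjoint, and the subtree of the block of a good $z$ contains $\pi(z)$. So infinitely many blocks contain both a vertex of the half-line towards $\xi$ and a vertex of $\ell'$. The two rays from $o$ in $\cT'$ cover $\ell'$, and the claim follows.

\emph{Step 3: conclusion.} Extract an infinite sequence of these blocks that both rays visit in the same order, and choose a vertex $z_n$ in the $n$th one. By Step 1, $\psi(z_n)$ does not depend on $n$.

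The arborescences $T^z$ and $T^o$ agree outside any cluster containing $o$ and $z$. By Lemma~\ref{lem:CLEB}(d), the difference of their weights is $h(o,z)-h(z,o)$. The same holds for $w'$, and $h'(z,o)=h(z,o)$. So $\psi(z)$ is a finite integer combination of the weights and the resampled weight. In this combination, each edge $f$ with $f_-\ne o$ has coefficient
\[
\one\{f\in T'^z\}-\one\{f\in T^z\}.
\]
By genericity, these coefficients are the same for all the $z_n$. Since $T^{z_n}\to T^\xi$ and $T'^{z_n}\to T'^{\xi'}$, these two ground states differ at only finitely many vertices.
\end{proof}

\subsection{Opposite gradients are predictable}

Let $\mathbb T=(\R/2\Z)^N$, with the uniform probability measure. Let $\varphi:\R/2\Z\to[0,1]$ be the distance to $0$, applied to points of $\mathbb T$ coordinatewise. Let $Q_tf(\zeta)=\E f(\zeta+\sqrt{2t}\,Z)$ be the heat semigroup, where $Z$ is a standard Gaussian vector. We write $\|\cdot\|_1$ for the $\ell^1$ norm on $\R^N$.

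\begin{lemma}\label{lem:concave}
Let $F_1,F_2:\R^N\to\R$ be concave, with partial derivatives in $[-1,1]$, and put $f_i=F_i\circ\varphi$. For $0<\tau\le1$,
\[
\int_{\mathbb T}\|\nabla Q_\tau f_1\|_1\ \ge\ -\int_{\mathbb T}\langle\nabla f_1,\nabla f_2\rangle-100\sqrt\tau\,N.
\]
\end{lemma}

\begin{proof}
By mollification, we may assume that $F_1$ and $F_2$ are smooth. Integration by parts gives
\begin{equation}\label{eq:interp}
\int\langle\nabla f_1,\nabla f_2\rangle=\int\langle\nabla Q_\tau f_1,\nabla Q_\tau f_2\rangle+2\int_0^\tau\!\!\int\Tr\bigl(\Hess Q_tf_1\cdot\Hess Q_tf_2\bigr)\,dt.
\end{equation}
We have $\varphi'=\pm1$, and $\varphi''$ consists of point masses $2$ at $0$ and $-2$ at $1$. Let $\Sigma(\zeta)$ be the diagonal matrix with entries $\varphi'(\zeta_e)$. Then $\Hess Q_tf_i=P^i+D^i$, where
\[
P^i=Q_t\bigl[\Sigma\,\bigl((\Hess F_i)\circ\varphi\bigr)\,\Sigma\bigr]
\]
is negative semidefinite, and $D^i$ is the diagonal matrix coming from $\varphi''$.

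Let $p_t$ be the heat kernel on $\R/2\Z$, which is at most $t^{-1/2}$ for $t\le1$. Then $|D^i_{ee}(\zeta)|\le2p_t(\zeta_e)+2p_t(\zeta_e-1)$. Also, $\partial_eF_i$ is monotone in the coordinate $e$ and takes values in $[-1,1]$. Hence
\[
\sup|D^i_{ee}|\le4t^{-1/2},\qquad\int|D^i_{ee}|\le2,\qquad\int|P^i_{ee}|\le2.
\]
Since $\Tr(P^1P^2)\ge0$, the inner integral in \eqref{eq:interp} is at least $-24Nt^{-1/2}$. So the last term of \eqref{eq:interp} is at least $-96\sqrt\tau N$. Finally, the partial derivatives of $Q_\tau f_2$ lie in $[-1,1]$, so $\langle\nabla Q_\tau f_1,\nabla Q_\tau f_2\rangle\ge-\|\nabla Q_\tau f_1\|_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Use Lemma~\ref{lem:test} with intervals, and let $E_e$ be the event that $e$ is contested. Adopt the setting of Section~\ref{sec:tilt}. The weights on $J$ are uniform on a cube, which we parametrize as $b+\delta x$ with $x\in[0,1]^N$. Write $w_x$ for the resulting configuration.

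\emph{Step 1: two concave functions.} By Lemma~\ref{lem:transport} and Fubini's theorem, we can label the ground states of $w_x$ as $T^1_x$ and $T^2_x$, for $x$ in a set $\mathcal X$ of full measure, so that $T^i_x$ and $T^i_{x'}$ differ at finitely many vertices for all $x,x'\in\mathcal X$. Fix $x_0\in\mathcal X$. For $x\in\R^N$, define
\[
\Phi_i(x)=\inf_{x'\in\mathcal X}\ \sum_{v\in V}\bigl[w_x(T^i_{x'}(v))-w_{x_0}(T^i_{x_0}(v))\bigr].
\]
Each sum has finitely many nonzero terms and is affine in $x$.

For $x\in\mathcal X$, the infimum is attained at $x'=x$. To see this, choose a $w_x$-cluster $S$ so large that $T^i_x$ and $T^i_{x'}$ agree outside $S\sm z$, where $z$ is the tail of the edge of $T^i_x$ leaving $S$. On $S\sm z$, both are spanning arborescences, and $T^i_x$ is the minimal one by (G1).

Hence $\Phi_i$ is finite and concave, and $\partial_e\Phi_i(x)=\delta\,\one\{e\in T^i_x\}$ for almost every $x$ in the cube. Put
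\[
F_i(x)=\frac2\delta\Phi_i(x)-\sum_{e\in J}x_e.
\]
Its partial derivatives lie in $[-1,1]$, and on the cube its gradient is the $\pm1$ vector $\theta^i$ of $T^i_x$. Since $\theta^1_e\theta^2_e=-1$ exactly when $e$ is contested, we have $\langle\theta^1,\theta^2\rangle=2B-N$. Lemma~\ref{lem:concave} with $\tau=10^{-6}$ gives
\begin{equation}\label{eq:predict}
\int_{\mathbb T}\|\nabla Q_\tau f_1\|_1\ge N-2\,\E B-\frac N{10}\ge0.88N.
\end{equation}

\emph{Step 2: tilting.} Let $Y_0$ be uniform on $\mathbb T$, and let $\sigma_e\in\{-1,1\}$ be the sign of $\partial_eQ_\tau f_1(Y_0)$. Put
\[
Y=Y_0+\sqrt{2\tau}\,Z,\qquad Y'=Y-s\sigma,\qquad w=w_{\varphi(Y)},\qquad w'=w_{\varphi(Y')}.
\]
Then $w$ has the correct conditional law. Given $Y_0$, the point $Y'$ is obtained by shifting a Gaussian vector, so its density with respect to $Y$ has second moment at most $e^{s^2N/(2\tau)}=e^{A^2/(2\tau)}$. By Jensen's inequality, the same bound holds for $w'$ with respect to $w$. So \eqref{eq:tilted} holds.

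We always have $|\Delta_e|\le\delta s$. Unless $Y_e$ is within distance $s$ of an integer, which has probability $2s$, we have $\Delta_e\theta^1_e=\delta s\,\sigma_e\,\partial_ef_1(Y)$. Moreover, $\E[\nabla f_1(Y)\mid Y_0]=\nabla Q_\tau f_1(Y_0)$. By \eqref{eq:predict},
\[
\E\sum_{e\in J}\Delta_e\theta^1_e\ge\delta s\,(0.88N-4sN).
\]
On the other hand, Lemma~\ref{lem:compare} bounds the left side by
\[
\delta s\bigl(2\,\E B(w)+\E B(w')\bigr)+16\beta r+8\beta\le0.04\,\delta sN+16\beta r+8\beta.
\]
As $s\le1/100$, we obtain \eqref{eq:absurd}, which is a contradiction.
\end{proof}

\section{Infinite basins do not occur on nonamenable graphs}\label{sec:basins}

In this section we prove Theorem~\ref{thm:ends}. Assume (N), and let $T$ be the wired MSA, which is the unique ground state. Each vertex has one outgoing edge, so mass transport shows that $T$ has mean degree $2$. Its components are infinite trees, and by Theorem~\ref{thm:AL} each has at most two ends.

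Both endpoints of any exit edge $\ex(C)$ lie in the same component of $T$. Indeed, if $C$ has no parent then $\ex(C)\in T$. Otherwise both endpoints lie in the parent, which is connected in $T$ by (G1).

\begin{lemma}\label{lem:many}
Almost surely, an invariant family of components of $T$ is either empty or infinite.
\end{lemma}

\begin{proof}
On the event that the family is finite and nonempty, choose a uniform member $K$. Attach every vertex of $G$ to a nearest vertex of $K$, breaking ties by independent labels. By mass transport, each vertex of $K$ receives finitely many vertices. Delete each edge of $K$ independently with probability $\eps$. Since $K$ has at most two ends, the remaining pieces are finite. Together with their attached vertices, they form an invariant partition of $V$ into finite sets. As $\eps\to0$, these partitions witness hyperfiniteness, contradicting (N).
\end{proof}

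For a finite set $F\subset V$, let $\Bas(F)$ be the set of vertices from which $F$ can be reached by an oriented path of exit edges. It contains $F$. Let $\cG_F$ be the graph of the exit edges of clusters disjoint from $F$.

If a cluster $C$ meets $F$, then by Lemma~\ref{lem:CLEB} the arborescence $M_{C\sm F}$ leads every vertex of $C$ to $F$ along edges of $\cG_F$. This has two consequences. First, $C\subset\Bas(F)$. Second, every vertex of $\Bas(F)$ can reach $F$ using only $\cG_F$: follow a path of exit edges until it first enters a cluster $C$ that meets $F$ and whose exit edge it uses, and then follow $M_{C\sm F}$. In particular, $\cG_F$ and $\Bas(F)$ depend only on the weights of the edges with tails outside $F$.

\begin{prop}\label{prop:basin}
Almost surely, $\Bas(\{v\})$ is finite for every vertex $v$.
\end{prop}

\begin{proof}
Suppose not. By Lemma~\ref{lem:many}, with positive probability there are vertices $v_1,v_2$ in different components of $T$ that both have infinite basins, and $T$ has infinitely many components. Take a finite connected set containing $v_1$ and $v_2$, and extend it along a shortest path towards a component that it does not meet. This gives a finite connected set $F\ni v_1,v_2$ and a neighbour $u$ of $F$ whose component does not meet $F$. They have the following properties.
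\begin{enumerate}[(i)]
\item $u\notin\Bas(F)$.
\item The subgraph of $\cG_F$ induced on $\Bas(F)\sm F$ has at least two infinite components.
\end{enumerate}
Property (i) holds because exit edges stay within components of $T$. For (ii), the subgraph has finitely many components, since each contains a neighbour of $F$. Each of them lies in a single component of $T$, and $\Bas(F)$ contains the basins of $v_1$ and $v_2$.

Given $G$, there are countably many pairs $(F,u)$. So, for a set of graphs of positive probability, some fixed pair satisfies (i) and (ii) with positive conditional probability. These properties depend only on the weights of the edges with tails outside $F$. Fix a spanning tree of $F\cup\{u\}$, oriented towards $u$. Independently of (i) and (ii), with positive probability the lightest outgoing edge of each vertex of $F$ belongs to this tree. We show that $T$ then has a component with at least three ends, which is impossible.

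No cluster other than a singleton meets $F$. Indeed, by Lemma~\ref{lem:laminar}(a), such a cluster would contain the path of lightest edges from $F$ to $u$, and this would give $u\in\Bas(F)$. Therefore $T$ contains the chosen tree, and all its edges with tails outside $F$ belong to $\cG_F$.

Next, $T$ leads every vertex of $\Bas(F)$ to $F$. It is enough to check that if $T$ leads the head of an exit edge $\ex(C)$ to $F$, then it also leads the tail to $F$. If $C$ has no parent, this holds because $\ex(C)\in T$. Otherwise, the parent of $C$ avoids $F$, and by (G1) the paths of $T$ from both endpoints merge inside it.

So each of the two infinite components in (ii) flows into $F$ through finitely many edges of $T$, and hence contains an infinite subtree of $T$ attached to $F$. The path of $T$ from $u$ is infinite and avoids $\Bas(F)$. These give three distinct ends.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
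Lemma~\ref{lem:many} shows that $T$ has infinitely many components. The set $\Bas(\{v\})$ contains every cluster containing $v$, and every vertex whose path in $T$ passes through $v$. By Proposition~\ref{prop:basin}, $v$ therefore lies in finitely many clusters and has a finite past in $T$. A component in which every vertex has a finite past has exactly one end.
\end{proof}

\section{Open problems}

Under (Q), Theorem~\ref{thm:main} holds for all atomless laws, but we have identified the limit with the wired MSA only when there is a lower semicontinuous density. For other laws, our proof leaves open the possibility that the limit is an even mixture of two ground states. The density is used only to apply Lemma~\ref{lem:concave}.

\begin{question}
Does the wired MSA exist almost surely on $\Z^d$, $d\ge2$, for every atomless $\mu$?
\end{question}

The proof of Theorem~\ref{thm:ends} needs many components, so it does not describe the limit on amenable graphs.

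\begin{question}
For general weights on $\Z^d$, does every component of the limit have one end? In which dimensions is the limit connected, and does the answer depend on $\mu$?
\end{question}

Finally, quadratic growth is exactly what the tilting argument requires, while our counterexample to locality has linear growth.

\begin{question}
Can Theorem~\ref{thm:main} fail for a one-ended unimodular graph whose growth is between linear and quadratic?
\end{question}

\end{document}
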